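\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{QA}{Question A}
\newtheorem*{QB}{Question B}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Compactifications and invertible maps]
{Compactifications and invertible maps:\\
a short proof of Chigogidze's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stone-\v{C}ech compactification, invertible map,
extension dimension}
\subjclass{Primary: 55M10; Secondary: 54F45}

\begin{abstract}
We give a short, self-contained proof of Chigogidze's theorem that
two properties of a Polish $ANR$-space $P$ are equivalent:
\begin{itemize}
\item
The relation $P \in AE(X)$ always passes from $X$ to $\beta X$.
\item
Some metrizable compactum $K$ with $P \in AE(K)$ has a
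$P$-invertible map onto the Hilbert cube.
\end{itemize}
The proof uses no spectral, factorization or completion theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns two questions about a Polish $ANR$-space $P$.
They were raised, for locally compact complexes, in \cite{chi}.

\begin{QA}
When does $P \in AE(X)$ imply $P \in AE(\beta X)$ for all Tychonov
spaces $X$?
\end{QA}

\begin{QB}
When is the Hilbert cube the image, under a $P$-invertible map, of a
metrizable compactum $K$ with $P \in AE(K)$?
\end{QB}

Dranishnikov \cite{dra} found that the implication in Question A can
fail, and Dydak and Mogilski \cite{dm} noticed a link between
compactifications and invertible maps. Chigogidze
\cite[Theorem 2.1]{chi} proved that the two questions have the same
answer, and that in Question A it is enough to test sums of Polish
spaces. His argument rests on three parts of \cite{chicoho}: a
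spectral theorem (Theorem 4.4), a reduction of invertibility to Polish
test spaces (Proposition 5.2), and the construction of invertible maps
onto Tychonov cubes of uncountable weight (Theorem 5.13).

Using this theorem, Karasev \cite{kar} identified the complexes in
question as the quasi-finite ones. Karasev and Valov
\cite[Theorem 2.1]{kv} gave another proof that the two questions are
equivalent, valid for all CW-complexes. It depends on the
factorization theorem of Levin, Rubin and Schapiro \cite{lrs}. To pass
from separable metrizable test spaces to arbitrary ones
\cite[Corollary 2.3]{kv} they also need the factorization through
Polish spaces from \cite[Proposition 4.9]{chicoho}. The case of
families of maps between complexes is treated in \cite{cdsvv}, again
with the help of \cite{lrs}.

We prove Chigogidze's theorem in full (Theorem \ref{T:main}) from
textbook facts alone. There are two simplifications. First, we define
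by an explicit formula a Polish space $Y$ with a $P$-invertible map
onto the Hilbert cube, and check directly that $P$ is an absolute
extensor of every subspace of $Y$. Second, we observe that if
$P \in AE(\beta Y)$, then invertibility maps $\beta Y$ back into $Y$,
and the image is already the compactum $K$. So nothing has to be
factorized.

The existence of such a space $Y$ is known (see
\cite[Section 5]{chicoho} and \cite{cv}); it contains Olszewski's
completion theorem \cite{ols}. Our contribution is the short
construction and the use made of it. Solving countably many extension
problems in turn is a familiar device, going back to Dranishnikov (for
compacta see, e.g., \cite[Section 3]{cdsvv2}). Step 2 below follows
the pattern of the proofs of the countable sum theorem and of the limit
theorem of \cite{rs}. The argument for (e) $\Longrightarrow$ (a) is
essentially the lifting argument of
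\cite[Theorem 2.1, (3) $\Rightarrow$ (4)]{kv}; compare also
\cite[Section 2]{cdsvv}.

\section{Results}\label{S:results}

By a space we mean a Tychonov space, by a map a continuous one, and
$\I = [0,1]$. Besides the Tietze-Urysohn theorem we use the following
classical facts. A $G_\delta$-subset of a Polish space is Polish, and
every Polish space embeds in $\mathbb R^\omega$ as a closed set
\cite[Section 4.3]{eng}. If $A$ is closed in a metrizable space $S$,
then a map of $A$ into an $ANR$ extends over $S$ as soon as it is
homotopic to a map which does (Borsuk's homotopy extension theorem
\cite[Chapter IV]{hu}).

Let $P$ be a Polish $ANR$-space, which we may suppose nonempty. We
regard it as a closed subset of the convex set
$E = (0,1)^\omega \subseteq \I^\omega$, a copy of $\mathbb R^\omega$.
Following \cite{chicoho} (see also \cite[Section 2]{kv}), we write
$P \in AE(X)$ if a map $\varphi \colon A \to P$ of a closed set
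$A \subseteq X$ extends over $X$ provided that $\xi\varphi$ does for
every map $\xi \colon P \to \mathbb R$. For normal $X$ the proviso
always holds, and this is the usual notion. For any $X$ the definition
is equivalent to:
\begin{itemize}
\item[$(*)$]
for each map $w \colon X \to E$ there is a map $X \to P$ which agrees
with $w$ on $w^{-1}(P)$.
\end{itemize}
Indeed, $w|w^{-1}(P)$ satisfies the proviso, because each $\xi$
extends over $E$. Conversely, a map $\varphi$ satisfying the proviso
extends, coordinate by coordinate, to a map $w \colon X \to E$.

We call $f \colon K \to \I^\omega$ \emph{$P$-invertible} if every map
$g \colon Z \to \I^\omega$ with $P \in AE(Z)$ has a lift, that is, a
map $h \colon Z \to K$ with $fh = g$. Taking a point for $Z$ shows
that such an $f$ is onto.

\begin{thm}[Chigogidze \cite{chi}]\label{T:main}
For a Polish $ANR$-space $P$ these five conditions are equivalent.
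\begin{itemize}
\item[(a)]
For every space $X$, if $P \in AE(X)$ then $P \in AE(\beta X)$.
\item[(b)]
The same holds for every normal space $X$.
\item[(c)]
$P \in AE(\beta(\oplus\{X_t \colon t \in T\}))$ for every family of
separable metrizable spaces $X_t$ with $P \in AE(X_t)$.
\item[(d)]
The same holds for every family of Polish spaces $X_t$ with
$P \in AE(X_t)$.
\item[(e)]
Some metrizable compactum $K$ with $P \in AE(K)$ admits a
$P$-invertible map $f \colon K \to \I^\omega$.
\end{itemize}
\end{thm}

\begin{proof}
A sum of metrizable spaces is normal, and maps can be extended over it
one summand at a time. Hence (a) $\Longrightarrow$ (b)
$\Longrightarrow$ (c) $\Longrightarrow$ (d).

\medskip
(d) $\Longrightarrow$ (e). Without using (d), we shall construct a
Polish space $Y$ and a map $p \colon Y \to \I^\omega$ such that
\begin{itemize}
\item[(1)] $p$ is $P$-invertible;
\item[(2)] $P \in AE(S)$ for every subspace $S$ of $Y$.
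\end{itemize}
This is enough. By (2) and (d), $P \in AE(\beta Y)$. So by (1) the
extension $\bar p \colon \beta Y \to \I^\omega$ of $p$ has a lift
$r \colon \beta Y \to Y$. The set $K = r(\beta Y)$ is a metrizable
compactum, and $P \in AE(K)$ by (2). If $h \colon Z \to Y$ lifts
$g \colon Z \to \I^\omega$, then so does $rh \colon Z \to K$, since
$prh = \bar p h = ph = g$. Thus $f = p|K$ is $P$-invertible.

\medskip
\emph{Construction of $Y$.}
Some neighborhood of $P$ in $E$ retracts onto $P$. Restrict the
retraction to the closure of a smaller open neighborhood $V$ and apply
Tietze's theorem. This gives a map $\rho \colon E \to E$ with
$\rho(V) \subseteq P$ and $\rho|P = \operatorname{id}_P$. Let $D$ be a
countable dense subset of $E$, and let
\[ \Pi = \I^\omega \times P \times P \times \cdots , \]
with points $x = (x_0, x_1, x_2, \dots)$ and projections
$\pi_k(x) = x_k$. Choose a countable family $\Psi$ of maps
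$\Pi \to \I$, each depending on finitely many $x_k$, such that for
every $x \in \Pi$ and every neighborhood $O$ of $x$ some
$\psi \in \Psi$ equals $1$ near $x$ and $0$ outside $O$. (Take Urysohn
functions for pairs of sets from countable bases of the finite
subproducts.)

Let $\F$ be the smallest family of maps $\Pi \to E$ which contains the
constants with values in $D$ and the projections $\pi_k$, $k \geq 1$,
and is closed under the operations
\[ w \mapsto \rho w, \qquad
(w, w') \mapsto \psi w + (1-\psi) w' \quad (\psi \in \Psi). \]
It is countable, and each member depends on finitely many $x_k$. So we
can list it as $w_1, w_2, \dots$ in such a way that $w_k$ depends only
on $x_0, \dots, x_{k-1}$: run through any enumeration, repeating a
constant map until the next member fits. Put
\[ Y = \{ x \in \Pi \colon x_k = w_k(x) \text{ for all } k \geq 1
\text{ such that } w_k(x) \in P \}, \qquad p = \pi_0|Y . \]
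The $k$-th condition defines the union of the open set
$\{w_k \notin P\}$ and the closed set $\{\pi_k = w_k\}$. Hence $Y$ is
a $G_\delta$-subset of $\Pi$, and so is Polish.

\medskip
\emph{Proof of} (1).
Let $P \in AE(Z)$ and let $h_0 \colon Z \to \I^\omega$ be a map. Once
$h_0, \dots, h_{k-1}$ are chosen, the map
$w_k(h_0, \dots, h_{k-1}) \colon Z \to E$ is defined. By $(*)$ there
is $h_k \colon Z \to P$ which agrees with it wherever its value lies
in $P$. Then $(h_0, h_1, \dots)$ maps $Z$ into $Y$ and lifts $h_0$.

\medskip
\emph{Proof of} (2).
Let $A$ be closed in a nonempty set $S \subseteq Y$ and let
$\varphi \colon A \to P$ be a map. From now on all maps defined on
$\Pi$ are restricted to $S$. Since $S$ is Lindel\"of, every open cover
of $S$ has a \emph{subordinate sequence}
$\psi_1, \psi_2, \ldots \in \Psi$. By this we mean that each set
$\{\psi_n > 0\}$ lies in a member of the cover, and that the interiors
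of the sets $\{\psi_n = 1\}$ cover $S$.

\smallskip
\emph{Step 1. There is a map $u \colon S \to E$, locally equal to
members of $\F$, such that $u(A) \subseteq P$ and $u|A$ is homotopic
to $\varphi$ in $P$.}

Give $E$ the metric $d(y,z) = \sum_i 2^{-i}|y_i - z_i|$, whose balls
are convex. For $a \in A$ let $B_a \subseteq V$ be the open ball with
center $\varphi(a)$ and radius
$\varepsilon(a) = \min\{1, d(\varphi(a), E \setminus V)\} > 0$. The
sets
\[ O_e = S \setminus
\{ a \in A \colon d(e, \varphi(a)) \geq \varepsilon(a) \},
\qquad e \in D, \]
form an open cover of $S$. Take a subordinate sequence $(\psi_n)$, say
with $\{\psi_n > 0\} \subseteq O_{e_n}$, and put
\[ v = \sum_{n \geq 1}
(1-\psi_1) \cdots (1-\psi_{n-1})\, \psi_n\, e_n . \]
On the set $\{\psi_m = 1\}$ this sum is the finite convex combination
\[ \psi_1 e_1 + (1-\psi_1)\bigl( \psi_2 e_2 + (1-\psi_2)
( \cdots + (1-\psi_{m-1}) e_m ) \bigr), \]
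which belongs to $\F$. So $v \colon S \to E$ is locally equal to
members of $\F$, and so is $u = \rho v$. If $a \in A$ and
$\psi_n(a) > 0$, then $e_n \in B_a$. Hence $v(a) \in B_a$, and the
segment from $\varphi(a)$ to $v(a)$ lies in $V$. Therefore
$\rho((1-s)\varphi + s\, v|A)$, $s \in \I$, is a homotopy in $P$ from
$\varphi$ to $u|A$.

\smallskip
\emph{Step 2. There is a map $S \to P$ which agrees with $u$ on
$u^{-1}(P)$.}

Cover $S$ by open sets on each of which $u$ equals a member of $\F$,
and take a subordinate sequence $(\chi_n)$. Call a map $S \to E$
\emph{good} if, for each $m$, it equals some member of $\F$ on
$\{\chi_m > 0\}$. Thus $u_0 = u$ is good. Given a good map $u_{n-1}$,
choose $k$ with $u_{n-1} = w_k$ on $\{\chi_n > 0\}$ and put
\[ u_n = \chi_n \pi_k + (1-\chi_n)\, u_{n-1} . \]
This map is again good, by the closure properties of $\F$. Moreover:
\begin{itemize}
\item[(i)] if $\chi_n(x) = 1$, then $u_n(x) = x_k \in P$;
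\item[(ii)] if $u_{n-1}(x) \in P$, then $u_n(x) = u_{n-1}(x)$.
\end{itemize}
Statement (ii) is clear when $\chi_n(x) = 0$. Otherwise
$w_k(x) = u_{n-1}(x) \in P$, and $x \in Y$ forces
$x_k = u_{n-1}(x)$.

By (i) and (ii), on the set $\{\chi_n = 1\}$ the maps
$u_n, u_{n+1}, \dots$ coincide and take values in $P$. The interiors
of these sets cover $S$, so $\lim u_n$ is a continuous map $S \to P$.
By (ii) it agrees with $u$ on $u^{-1}(P)$.

\smallskip
The two steps show that $\varphi$ is homotopic to a map which extends
over $S$. By Borsuk's theorem $\varphi$ extends as well, and (2) is
proved.

\medskip
(e) $\Longrightarrow$ (a). Let $P \in AE(X)$, let $A$ be closed in
$\beta X$, and let $\varphi \colon A \to P$ be a map. Extend $\varphi$
to a map $g \colon \beta X \to \I^\omega$. Lift $g|X$ to $K$ and
extend the lift to $h \colon \beta X \to K$. Then $fh = g$, since $X$
is dense in $\beta X$. As $\varphi(A)$ is compact, the set
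$C = f^{-1}(\varphi(A))$ is closed in $K$. So $f|C \colon C \to P$ has
an extension $q \colon K \to P$. For $a \in A$ we have $h(a) \in C$,
whence $qh(a) = fh(a) = \varphi(a)$. Thus $qh \colon \beta X \to P$
extends $\varphi$.
\end{proof}

The abstract of \cite{chi} states condition (a) as an equivalence. The
reverse implication, taken there from \cite[Proposition 6.8]{chicoho},
also follows from (1) and (2).

\begin{cor}\label{C:converse}
For every Polish $ANR$-space $P$ and every space $X$, if
$P \in AE(\beta X)$ then $P \in AE(X)$. Hence conditions
{\rm (a)--(e)} hold exactly when the relations $P \in AE(X)$ and
$P \in AE(\beta X)$ are equivalent for all spaces $X$.
\end{cor}

\begin{proof}
We check $(*)$. A map $w \colon X \to E$ extends to a map
$\beta X \to \I^\omega$, which by (1) has a lift
$h \colon \beta X \to Y$. The set $S = p^{-1}(E)$ contains $h(X)$. By
(2) there is a map $q \colon S \to P$ which agrees with $p$ on
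$p^{-1}(P)$. Then $q \circ (h|X)$ agrees with $w$ on $w^{-1}(P)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cdsvv}
M.~Cencelj, J.~Dydak, J.~Smrekar, A.~Vavpeti\v{c} and \v{Z}.~Virk,
\emph{Compact maps and quasi-finite complexes}, arXiv:math/0608748.

\bibitem{cdsvv2}
M.~Cencelj, J.~Dydak, J.~Smrekar, A.~Vavpeti\v{c} and \v{Z}.~Virk,
\emph{Algebraic properties of quasi-finite complexes},
arXiv:math/0509582.

\bibitem{chicoho}
A.~Chigogidze, \emph{Cohomological dimension of Tychonov spaces},
Topology Appl. \textbf{79} (1997), 197--228.

\bibitem{chi}
A.~Chigogidze, \emph{Compactifications and universal spaces in
extension theory}, Proc. Amer. Math. Soc. \textbf{128} (2000),
2187--2190; arXiv:math/9908073.

\bibitem{cv}
A.~Chigogidze and V.~Valov, \emph{Universal metric spaces and
extension dimension}, arXiv:math/9908081.

\bibitem{dra}
A.~N.~Dranishnikov, \emph{Cohomological dimension is not preserved by
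Stone-\v{C}ech compactification}, C. R. Acad. Bulgare Sci.
\textbf{41} (1988), 9--10.

\bibitem{dm}
J.~Dydak and J.~Mogilski, \emph{Universal cell-like maps},
Proc. Amer. Math. Soc. \textbf{122} (1994), 943--948.

\bibitem{eng}
R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{hu}
S.-T.~Hu, \emph{Theory of Retracts}, Wayne State University Press,
Detroit, 1965.

\bibitem{kar}
A.~V.~Karasev, \emph{On two problems in extension theory},
arXiv:math/0312269.

\bibitem{kv}
A.~Karasev and V.~Valov, \emph{Extension dimension and quasi-finite
CW-complexes}, arXiv:math/0405199.

\bibitem{lrs}
M.~Levin, L.~R.~Rubin and P.~J.~Schapiro, \emph{The Marde\v{s}i\'c
factorization theorem for extension theory and C-separation},
Proc. Amer. Math. Soc. \textbf{128} (2000), 3099--3106.

\bibitem{ols}
W.~Olszewski, \emph{Completion theorem for cohomological dimensions},
Proc. Amer. Math. Soc. \textbf{123} (1995), 2261--2264.

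\bibitem{rs}
L.~R.~Rubin and P.~J.~Schapiro, \emph{Limit theorem for inverse
sequences of metric spaces in extension theory}, Pacific J. Math.
\textbf{187} (1999), 177--186.

\end{thebibliography}

\end{document}
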